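\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{definition}
\numberwithin{equation}{section}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Pro}[equation]{Proposition}
\newcommand{\RR}{\mathbf R}
\newcommand{\ZZ}{\mathbf Z}
\renewcommand{\SS}{\mathbf S}
\newcommand{\bH}{\mathbf H}
\newcommand{\e}{\mathrm e}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}

\title[Perturbing away unstable singularities]{Perturbing away unstable singularities of mean curvature flow; all dimensions and codimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huisken conjectured that a generic mean curvature flow of hypersurfaces has only spherical and cylindrical singularities. We show that, in every dimension, minimal cones are the only obstruction at the first singular time, provided that the flow is perturbed by a forcing term. The forcing is arbitrarily small in the scale-invariant norm that controls Huisken's monotonicity formula. At every singular point of the perturbed flow, either all tangent flows are round cylinders of multiplicity one, or a non-flat minimal cone occurs as a blow up limit.

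The proof needs no comparison principle, no uniqueness of tangent flows, and no hypothesis on the entropy. It works in any codimension, with cylinders replaced by stable self-shrinkers.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Singularities of mean curvature flow are modelled on self-shrinkers, \cite{H}, and there are far too many of these to list. Huisken conjectured that a generic flow of hypersurfaces sees only the spheres and cylinders $\SS^k\times\RR^{n-k}$. Colding and Minicozzi, \cite{CM1}, proved that every other smooth non-flat shrinker is unstable. They used this to remove compact singularities of surfaces by making small jumps just before the singular time.

In $\RR^3$ the conjecture is now a theorem, by work of Chodosh, Choi, Mantoulidis and Schulze, \cite{CCMS1}, \cite{CCS}, \cite{CCMS2}, and of Bamler and Kleiner, \cite{BK}. Chodosh, Mantoulidis and Schulze, \cite{CMS}, proved it in $\RR^4$ and $\RR^5$ for entropy at most two, and in $\RR^6$ for entropy at most that of the circle. In $\RR^4$ and $\RR^5$ they can replace the entropy bound by a strong form of the multiplicity one conjecture. Once the singularities are cylindrical, they can be made non-degenerate; see \cite{SX}, \cite{Sz}, \cite{DHS}.

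Multiplicity is not the only difficulty in higher dimensions. A shrinker may split as $\Sigma_0\times\RR^k$. The amplitude of the unstable mode of $\Sigma_0$ is then a function on $\RR^k$, and the singularity forms where this function has a degenerate zero. A one-sided perturbation adds a constant to the function. It removes one singular point, but it may create another further along $\RR^k$. Ruling this out is a form of Sard's theorem, and for large $k$ the known estimates are on the wrong side of Whitney's example, \cite{Wh}. In higher codimension there are no one-sided perturbations at all.

We will overcome both of these problems by perturbing the flow as it goes. Let $M_t\subset\RR^N$ be closed immersed $n$-dimensional submanifolds with
\begin{equation}\label{e:flow}
(\partial_t x)^\perp=\bH+f^\perp\,,
\end{equation}
where $\bH$ is the mean curvature vector and $f(x,t)$ is a smooth vector field on $\RR^N$. The forcing $f$ takes the place of the jumps in \cite{CM1}. Given $X=(x_0,t_0)$, set
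\[
\Phi_X(x,t)=(4\pi(t_0-t))^{-\frac n2}\,\e^{-\frac{|x-x_0|^2}{4(t_0-t)}}\,.
\]
We measure $f$ by
\begin{equation}\label{e:norm}
\|f\|_\rho^2=\sup_X\int_{t_0-\rho^2}^{t_0}\int_{M_t}|f|^2\,\Phi_X\,dt\,,\qquad \|f\|=\|f\|_\infty\,,
\end{equation}
where $M_t$ is empty at times when it is not defined. The norm $\|f\|$ is scale-invariant, and Huisken's monotonicity holds up to an error of $\frac12\|f\|^2$. In particular, the entropy $\lambda$ never goes up by more than this. We call $M_t$, $0\le t<T$, an \emph{$\epsilon$-perturbed flow} if:
\begin{itemize}
\item It is a smooth solution of \eqref{e:flow}, $T<\infty$, and the curvature is unbounded as $t\to T$.
\item $\|f\|\le\epsilon$, and $\|f\|_\rho\to0$ as $\rho\to0$.
\item $f$ vanishes until $|\bH|$ first reaches $1/\epsilon$.
\end{itemize}
Thus the forcing disappears under blow up, and tangent flows are self-shrinkers for the unperturbed flow.

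A \emph{minimal cone} will mean a stationary integral $n$-varifold that is invariant under dilations. It is \emph{non-flat} if it is neither zero nor a multiplicity one plane. A minimal cone $C$ \emph{occurs at $X$} if there are $(x_i,t_i)\to X$ and $\rho_i\to0$ so that $\rho_i^{-1}(M_{t_i+\rho_i^2u}-x_i)\to C$ for every $u\in\RR$. That is, the static flow $C$ is a limit flow at $X$.

\begin{Thm}\label{t:hyper}
For every $n$, every closed hypersurface $M\subset\RR^{n+1}$, and every $\epsilon>0$, there is an $\epsilon$-perturbed flow starting at $M$ so that at each singular point $X=(x_0,T)$ one of the following holds:
\begin{enumerate}
\item Every tangent flow is a multiplicity one $\SS^k\times\RR^{n-k}$ with $k\ge1$.
\item A non-flat minimal cone occurs at $X$.
\end{enumerate}
\end{Thm}

The second alternative is excluded at points where the flow is Type I and has multiplicity one. It is also excluded by an entropy bound:

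\begin{Cor}\label{c:low}
In every dimension, if $\lambda(M)$ is less than the least density of a non-flat minimal cone in $\RR^{n+1}$, then for each $\epsilon>0$ there is an $\epsilon$-perturbed flow starting at $M$ all of whose singularities are spherical or cylindrical.
\end{Cor}

Lower bounds for this density follow by dimension reduction from the recently announced Solomon--Yau theorem, \cite{O}. We will not use them.

Theorem \ref{t:hyper} falls short of Huisken's conjecture in three ways. It perturbs the equation and not only the initial hypersurface, it stops at the first singular time, and it does not remove minimal cones. In $\RR^3$ it is weaker than what is known. What is new is that there is no restriction on the dimension, on the Euclidean factors of the shrinkers, or on their ends. The theorem allows $M$ to be immersed, and then (2) cannot be dropped: a figure eight curve never becomes round.

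\subsection{Higher codimension}
On a smooth shrinker $\Sigma\subset\RR^N$, the second variation of the Gaussian area is $-\int\langle V,LV\rangle\,\Phi$, where $V$ is a normal field, $\Phi=(4\pi)^{-n/2}\e^{-|x|^2/4}$, and
\begin{equation}\label{e:L}
LV=\Delta^\perp V-\tfrac12\nabla^\perp_{x^T}V+\tfrac12V+\langle V,A_{ij}\rangle A_{ij}\,.
\end{equation}
The \emph{index} is the largest dimension of a space of compactly supported normal fields on which $\int\langle V,LV\rangle\,\Phi$ is positive definite. If $\Sigma=\Sigma_0\times\RR^k$ is not flat, then translating and dilating $\Sigma_0$ accounts for $N+1$ unstable directions; see Lemma \ref{l:modes}. We call $\Sigma$ \emph{stable} if its index is at most $N+1$. This is the $F$-stability of $\Sigma_0$ used in \cite{CM1} and, in higher codimension, in \cite{CM2}.

\begin{Thm}\label{t:main}
For every closed immersed $M^n\subset\RR^N$ and every $\epsilon>0$, there is an $\epsilon$-perturbed flow starting at $M$ so that at each singular point $X=(x_0,T)$ one of the following holds:
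\begin{enumerate}
\item Some tangent flow is a smooth, non-flat, stable shrinker of multiplicity one.
\item A non-flat minimal cone occurs at $X$.
\end{enumerate}
\end{Thm}

\subsection{Outline of the proof}
Huisken's monotonicity gives each point of space-time a finite amount of energy to dissipate. We will make it expensive to stay near an unstable shrinker. The perturbation is done in \emph{stages}, each at a single scale. In a stage, we push with strength $\alpha$ everywhere that the flow looks like a shrinker in a given compact family. The main steps are:
\begin{itemize}
\item A stage contributes at most $C\alpha^2$ to $\|f\|^2$, no matter how many pushes it has (Lemma \ref{l:cost}).
\item For any $B$, the pushes can be chosen so that \emph{every} point near the family uses up energy $B^2\alpha^2$ (Proposition \ref{p:key}).
\end{itemize}
After about $(B\alpha)^{-2}$ stages no point can still be near the family, while the total cost is only $C/B^2$.

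The second step is the heart of the matter. A point escapes only if all of its unstable modes nearly vanish. There are at least $N+2$ such modes but only $N+1$ coordinates on space-time. Thus a random push succeeds on a given cube with high probability. The number of cubes is unbounded, so a union bound is useless. However, the Gaussian weight makes distant cubes almost independent, and the Lov\'asz local lemma, \cite{EL}, gives one choice that works for all of them. This is in the spirit of Donaldson's quantitative transversality, \cite{D}.

\subsection{Conventions and notation}
Fix $M$ and set $\Lambda=\lambda(M)+1$. The Radon measures with entropy at most $\Lambda$ form a compact space, and we fix a metric $d$ for weak convergence on it. A \emph{shrinker} is an integral varifold in this space, possibly zero, with $\bH=-\frac12x^\perp$. Shrinkers are determined by their mass measures, and they form a compact set by Allard's theorem, \cite{Al}. We write $F(\Sigma)=\int_\Sigma\Phi$. Norms and inner products of fields on a shrinker are those of $L^2(\Phi)$.

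\section{Monotonicity with forcing}

Given $X=(x_0,t_0)$, set
\[
M^X_t=\frac{M_t-x_0}{\sqrt{t_0-t}}\,,\qquad F_X(t)=F(M_t^X)\,,\qquad Z_X=\bH+\frac{(x-x_0)^\perp}{2(t_0-t)}\,.
\]
Along \eqref{e:flow}, Huisken's formula, \cite{H}, becomes
\begin{equation}\label{e:mono}
F_X'=-\int_{M_t}\left(|Z_X|^2+\langle Z_X,f\rangle\right)\Phi_X\le\frac12\int_{M_t}\left(|f|^2-|Z_X|^2\right)\Phi_X\,.
\end{equation}
Define the \emph{energy} of $X$ on an interval $I\subset(0,\infty)$ by
\[
\cE_X(I)=\int_{t_0-t\in I}\int_{M_t}\left(|Z_X|^2+|f|^2\right)\Phi_X\,dt\,.
\]
If $M_0=M$ and $\|f\|\le1$, then \eqref{e:mono} gives
\begin{equation}\label{e:budget}
\lambda(M_t)\le\Lambda\qquad\text{and}\qquad\cE_X(0,\infty)\le2\Lambda\,.
\end{equation}

In the time $\tau=-\log(t_0-t)$, the rescaled flow $M^X$ has normal velocity $\phi+\tilde f^\perp$, where $\phi=\bH+\frac12x^\perp$ and $\tilde f=\sqrt{t_0-t}\,f$. The energy is the space-time integral of $(|\phi|^2+|\tilde f|^2)\Phi$. Under a normal variation $V$, the normal part of the derivative of $\bH$ is $\Delta^\perp V+\langle V,A_{ij}\rangle A_{ij}$, and that of $x^\perp$ is $V-\nabla^\perp_{x^T}V$. Therefore
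\begin{equation}\label{e:phi}
\nabla^\perp_\tau\phi=L(\phi+\tilde f^\perp)\,,\qquad\partial_\tau(\Phi\,d\mu)=-\langle\phi,\phi+\tilde f\rangle\,\Phi\,d\mu\,.
\end{equation}
Here $L$ is given by \eqref{e:L} on $M^X_t$, where it is symmetric with respect to $\Phi$.

\begin{Lem}\label{l:quiet}
Given $\gamma,\delta>0$, there is $\delta'>0$ with the following property. If $M_t$ solves \eqref{e:flow} with entropy at most $\Lambda$ for $t_0-t\in[\gamma,\gamma^{-1}]$ and $\cE_X[\gamma,\gamma^{-1}]\le\delta'$, then there is a shrinker $\Sigma$ with $d(M^X_t,\Sigma)\le\delta$ at all of these times.
\end{Lem}

\begin{proof}
Take a sequence of flows whose energies tend to zero. There are times when $\int|\phi|^2\Phi\to0$, and Allard's compactness theorem gives a subsequence of these slices converging to a shrinker. For $\psi\in C^1_c(\RR^N)$,
\[
\frac d{d\tau}\int\psi\,\Phi=\int\langle\nabla^\perp\psi-\psi\,\phi,\ \phi+\tilde f\rangle\,\Phi\,.
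\]
The total variation of $\int\psi\,\Phi$ therefore tends to zero, so all of the slices converge uniformly to the same limit.
\end{proof}

We will use the regularity theorems of Brakke and White; see \cite{B} and sections 3 and 4 of \cite{W}. They give $\epsilon_0=\epsilon_0(n,N)\in(0,1)$ so that:
\begin{itemize}
\item[(R1)] A shrinker that is neither zero nor a multiplicity one plane has $F\ge1+4\epsilon_0$.
\item[(R2)] Suppose that $f$ is bounded in $C^5$ on an open set in space-time, and that $F_X(t)\le1+2\epsilon_0$ whenever $X$ is in this set and $0<t_0-t\le\delta$. Then the flow has uniform interior curvature estimates there, and thus interior $C^5$ estimates.
\end{itemize}

\section{Shrinkers that do not contain cones}

Call a shrinker \emph{regular} if it is a smooth properly embedded submanifold of multiplicity one with $|A|\le C(1+|x|)$ for some $C$. A \emph{blow up} of $\Sigma$ is a limit of $\rho_i^{-1}(\Sigma-x_i)$ with $\rho_i(1+|x_i|)\to0$. Blow ups are stationary, since $|\bH|\le|x|/2$.

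\begin{Lem}\label{l:regular}
If no blow up of a non-zero shrinker $\Sigma$ is a non-flat minimal cone, then $\Sigma$ is regular.
\end{Lem}

\begin{proof}
Let $\delta$ be the constant in Allard's regularity theorem. We claim that there are arbitrarily small $\rho_0>0$ so that, for every $x$ in the support, the mass ratio in the ball of radius $\rho_0/(1+|x|)$ about $x$ is at most $1+\delta$. If not, some blow up has mass ratio at least $1+\delta$ in the closed unit ball. A tangent cone at infinity of this blow up is non-flat, and by a diagonal argument it is itself a blow up of $\Sigma$. This proves the claim. Allard's theorem and Schauder estimates at the scale $\rho_0/(1+|x|)$ now give the lemma.
\end{proof}

\begin{Lem}\label{l:sa}
On a regular shrinker, $L$ is essentially self-adjoint on the compactly supported smooth normal fields.
\end{Lem}

\begin{proof}
This is the usual cutoff argument for potentials of quadratic growth. Suppose that $u\in L^2$ is complex and $Lu=\pm iu$. Let $\psi$ be one on $B_R$ and zero outside $B_{2R}$, with $|\nabla\psi|\le2/R$. Pair the equation with $\psi^2\bar u$. The real part and the bound on $|A|$ give $\|\psi\nabla^\perp u\|\le CR\,\|u\|$. The imaginary part then gives
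\[
\|\psi u\|^2\le2\,\|\psi\nabla^\perp u\|\,\big\||\nabla\psi|\,u\big\|\le C\,\|u\|\,\|u\|_{L^2(\Sigma\setminus B_R)}\to0\,.
\]
Thus $u=0$.
\end{proof}

It follows that the domain of $L$ consists of all $u\in L^2$ with $Lu\in L^2$, and that the index is the dimension of the spectral subspace for $(0,\infty)$. We do not need the spectrum to be discrete or bounded above.

The \emph{spine} of a regular shrinker is the subspace $\RR^k$ of vectors $e$ with $e^\perp\equiv0$. We write $\Sigma=\Sigma_0\times\RR^k$ and $x=(z,y)$ with $y\in\RR^k$. The operator $L$ is the sum of the corresponding operator $L_0$ on $\Sigma_0$ and $\Delta_y-\frac12\,y\cdot\nabla_y$. The two summands commute, and the second is diagonalized by the Hermite polynomials $h_\beta(y)$, with eigenvalues $-|\beta|/2$.

\begin{Lem}\label{l:modes}
Let $\Sigma$ be regular and not a plane.
\begin{enumerate}
\item $L$ has $N+1$ independent eigenfields with eigenvalues $\frac12$ or $1$.
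\item If $a+\sqrt\sigma\,\Sigma$ is also a shrinker, then $\sigma=1$ and $a$ is in the spine.
\end{enumerate}
\end{Lem}

\begin{proof}
We have $L\bH=\bH$ and $Le^\perp=\frac12e^\perp$ for constant vectors $e$; see \cite{CM1}, \cite{CM2}. Hence $L(y_i\bH)=\frac12y_i\bH$. Moreover, $\bH\not\equiv0$, since otherwise $\Sigma$ is a smooth cone. The fields $\bH$, $y_i\bH$, and $e^\perp$ for $e\in\RR^{N-k}$ span a space of dimension $1+k+(N-k)$. This gives (1).

In (2), comparing the two shrinker equations shows that $(\sigma-1)\bH$ is a non-zero multiple of $a^\perp$. The two fields lie in different eigenspaces, so both vanish.
\end{proof}

The next lemma chooses the directions $V_b$ in which we will push and the fields $v_a$ that will detect the push.

\begin{Lem}\label{l:fields}
Let $\cK$ be a compact set of regular shrinkers with index at least $N+2$. There are constants $\kappa\in(0,\frac16)$ and $K$, and finitely many closed sets covering $\cK$, each with vector fields $V_1,\dots,V_{N+2}\in C_c^\infty(\RR^N,\RR^N)$, so that the following holds. Set
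\begin{equation}\label{e:kappa}
\kappa_1=\dots=\kappa_{N+1}=\frac12-\frac{\kappa}{2(N+1)}\,,\qquad\kappa_{N+2}=\kappa\,.
\end{equation}
For each $\Sigma$ in one of these sets, there are normal fields $v_1,\dots,v_{N+2}$ such that:
\begin{enumerate}
\item $\|v_a\|\le K$, and $v_a$ is in the spectral subspace of $L$ for $[\kappa_a,K]$.
\item $v_a$ is a polynomial in $y$ of degree at most $K$.
\item The matrix $\langle V_b^\perp,Lv_a\rangle$ has determinant at least $1/K$ in absolute value.
\end{enumerate}
\end{Lem}

\begin{proof}
By Allard's theorem, convergence in $\cK$ is smooth on compact sets. Thus there is one $\kappa$ so that, on every $\Sigma\in\cK$, the spectral subspace for $(3\kappa,\infty)$ has dimension at least $N+2$.

Fix $\Sigma$. By Lemmas \ref{l:sa} and \ref{l:modes}, there are compactly supported $V_b$, with independent normal parts, so that $\langle V^\perp,LV^\perp\rangle/\|V^\perp\|^2$ is
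\begin{itemize}
\item greater than $\frac12-\frac{\kappa}{4(N+1)}$ on the span $\cV_1$ of $V_1,\dots,V_{N+1}$;
\item greater than $2\kappa$ on the span $\cV$ of all of the $V_b$.
\end{itemize}
This persists on a closed neighborhood of $\Sigma$ in $\cK$, and finitely many of these neighborhoods cover $\cK$. The constants below are uniform over them, and we identify $V$ with $V^\perp$.

Let $P_s$ be the spectral projection for $[s,K]$ composed with the projection onto Hermite degree at most $K$. If $\langle V,LV\rangle\ge(s+\delta)\|V\|^2$, then
\[
\delta\,\|V\|^2\le\|1_{[s,\infty)}(L)V\|\,\|(L-s)V\|\,.
\]
The spectrum above $K$ carries a part of $V$ of norm at most $\|LV\|/K$. The Hermite degrees above $K$ carry a part of norm at most $\sqrt{2/K}\,\|\nabla_yV\|$. Consequently, for $K$ large, $\|P_{\kappa_1}V\|\ge c\|V\|$ on $\cV_1$ and $\|P_\kappa V\|\ge c\|V\|$ on $\cV$. The symmetric forms $\langle\cdot,LP_{\kappa_1}\cdot\rangle$ on $\cV_1$ and $\langle\cdot,LP_\kappa\cdot\rangle$ on $\cV$ are therefore uniformly positive definite.

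Set $v_a=P_{\kappa_1}V_a$ for $a\le N+1$. Let $W\in\cV$ be a unit vector orthogonal to $\cV_1$ for the second form, and set $v_{N+2}=P_\kappa W$. The matrix in (3) is block triangular, and both diagonal blocks are uniformly invertible. Increasing $K$ in the statement completes the proof.
\end{proof}

\section{Stages and their cost}\label{s:stage}

In this section and the next, $\cK$ is as in Lemma \ref{l:fields}. Constants $C$ depend only on $n$, $N$, $\Lambda$, $\cK$, and the choices in that lemma.

Fix $R$ so large that all of the $V_b$ are supported in $B_{R/2}$ and, for every $\Sigma\in\cK$ and $\sigma\in[1,2]$, the set
\begin{equation}\label{e:R}
\{(x,u)\,:\,0\le u\le1,\ x\in\sqrt{\sigma+u}\,\Sigma,\ |x|<R,\ |\bH|>1/R\}
\end{equation}
has measure greater than $2/R$. This is possible by compactness, since $\bH\not\equiv0$ on each $\Sigma$. Let $\theta\in(0,\frac14)$ be a small constant, depending only on the same data as $C$; it is fixed in Step 4 of the next section. Let $\zeta\ge0$ be a smooth function supported in $(0,\theta)$ with integral one, and partition $\RR^N$ into cubes of diameter $\theta$.

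\subsection{The definition of a stage}
A stage has three small parameters $\gamma,\eta,\alpha$, a scale $r$, and an offset $\beta\in\{0,\frac12\}$. We describe it for $r=1$; the general case is obtained by parabolic scaling.

The stage acts at the times $s\in\beta+\ZZ$ with $s\ge1$. At time $s$, it \emph{treats} the points $X$ with
\begin{equation}\label{e:treat}
s+1+\gamma\le t_0\le s+2\,.
\end{equation}
A cube $c$ is \emph{active} at time $s$ if there are a treated point $X_c=(x_c,t_c)$ with $x_c\in c$ and a shrinker $\Sigma_c\in\cK$ so that:
\begin{itemize}
\item[(A1)] $d(M^{X_c}_s,\Sigma_c)\le\eta$.
\item[(A2)] The set $W_c=\{(x,t):s-1\le t\le s,\ x\in M_t\cap B_R(x_c),\ |\bH|\ge1/R\}$ has measure at least $1/R$.
\end{itemize}
This depends only on the flow up to time $s$, and only finitely many cubes are active. By (R1), we may take $\eta$ so small that (A1) implies
\begin{equation}\label{e:high}
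F_{X_c}(s)\ge1+3\epsilon_0\,.
\end{equation}

For each active cube, fix $X_c$, $\Sigma_c$, and the fields $V_b$ of one of the closed sets containing $\Sigma_c$. Let $f_{c,b}$ be the velocity field that becomes $\zeta(t+1)V_b(x)$ after the translation and parabolic dilation that take $X_c$ to the origin and time $s$ to time $-1$. It is supported in $Q_c=B_R(x_c)\times(s,s+1)$. The forcing of the stage is
\begin{equation}\label{e:f0}
f^0=\alpha\sum_s\ \sum_{c\text{ active at }s}\ \sum_{b=1}^{N+2}\omega_{c,b}\,f_{c,b}\,,
\end{equation}
where the vectors $\omega_c\in[-1,1]^{N+2}$ are to be chosen. Whatever the choice, the $C^5$ norm of $f^0$ is at most $C\alpha$.

\subsection{The cost of a stage}
Many cubes may be active. However, each of them has mean curvature of a definite size, and so it dissipates a definite amount when seen from a larger scale.

\begin{Lem}\label{l:cost}
If the entropy of the flow is at most $\Lambda$, then for every $X$
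\[
\iint_{\operatorname{supp}f^0}\Phi_X\le C\left(1+\iint|Z_X|^2\,\Phi_X\right),
\]
where both integrals are over the flow before time $t_0$.
\end{Lem}

\begin{proof}
Call a cube that is active at time $s$ \emph{central} if $t_0-s\ge4R^2$ and $|x_c-x_0|\le(t_0-s)/(2R)$. For a central cube, $|x-x_0|/(2(t_0-t))\le1/(2R)$ on $W_c$, and thus $|Z_X|\ge1/(2R)$ there. Furthermore, the values of $\Phi_X$ on $B_R(x_c)\times[s-1,s+1]$ are comparable. Using (A2) and the entropy bound,
\[
\iint_{Q_c}\Phi_X\le C\iint_{W_c}|Z_X|^2\,\Phi_X\,.
\]
The sets $W_c$ have bounded overlap, so we can sum this over the central cubes.

The remaining $Q_c$ lie in the set where either $t_0-t\le4R^2$ or $|x-x_0|\ge(t_0-t)/(4R)$. By the entropy bound, the integral of $\Phi_X$ over this set is at most
\[
4R^2\Lambda+2^{n/2}\Lambda\int_0^\infty\e^{-\sigma/(128R^2)}\,d\sigma\,.\qedhere
\]
\end{proof}

\section{Choosing the pushes}

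A stage has to work in the presence of all of the other stages. The coarser ones will be negligible, and the finer ones will be inactive wherever the flow is smooth at the present scale. The next definition records this. A solution of \eqref{e:flow} is \emph{admissible} for a stage of scale one if its entropy is at most $\Lambda$, $\|f\|^2\le\epsilon_0$, and $f=f^0+f^-+f^+$, where:
\begin{itemize}
\item $f^0$ is given by \eqref{e:f0} for some choice of the $\omega_c$.
\item $\|f^-\|_{C^5}\le\gamma^{1/4}\alpha$.
\item Each point where $f^+\ne0$ is within parabolic distance $\gamma^{1/4}$ of a point $X'=(x_0',t_0')$ that has $F_{X'}(t')\ge1+3\epsilon_0$ for some $t'$ with $0<t_0'-t'\le\sqrt\gamma$.
\end{itemize}
Fix $B\ge1$. A point $X$ treated at time $s$ is \emph{quiet} if the flow is defined for $t_0-t\in[\gamma,\gamma^{-1}]$ and
\begin{equation}\label{e:quietdef}
\cE_X[\gamma,\gamma^{-1}]\le B^2\alpha^2\qquad\text{and}\qquad d(M^X_s,\cK)\le\eta\,.
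\end{equation}

\begin{Pro}\label{p:key}
Given $B$, for every sufficiently small $\gamma$ there are $\eta,\alpha_0>0$ so that the following holds for all $\alpha\le\alpha_0$. Given an admissible flow up to time $s$, we can choose the $\omega_c$ at time $s$ so that, in every admissible continuation, no point treated at time $s$ is quiet.
\end{Pro}

\begin{proof}
The proof has six steps. The first two describe the flow near a quiet point. The next three bound the probability that a given cube contains one. The last applies the local lemma.

\vskip2mm\noindent
{\bf Step 1: The choice of $\eta$ and $\alpha_0$.} For each $\gamma$, we choose $\eta,\alpha_0\le\gamma$ so small that:
\begin{itemize}
\item[($\star$)] If $X$ is treated at time $s$ and is quiet, and $c$ is active at a time $s'\ne s$ with $t_0-s'\in[\gamma,\gamma^{-1}]$, then $|x_c-x_0|>\gamma^{-1}$.
\end{itemize}
If this were impossible, we could let $\eta,\alpha\to0$ with $\gamma$ fixed and pass to a limit. By Lemma \ref{l:quiet} and (A1), the slices $M_{s'}$ would converge to
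\[
x_0+\sqrt{t_0-s'}\,\Sigma=x_c+\sqrt{t_c-s'}\,\Sigma'
\]
with $\Sigma,\Sigma'\in\cK$. Lemma \ref{l:modes}(2) gives $t_c=t_0$. However, $|t_c-t_0|\ge\gamma$ by \eqref{e:treat}.

\vskip2mm\noindent
{\bf Step 2: The flow near a quiet point.} Take any sequence of admissible flows with $\gamma\to0$ and quiet points $X$. By Lemma \ref{l:quiet}, a subsequence of the $M^X$ converges weakly, locally uniformly in $\tau$, to some $\Sigma\in\cK$.

Fix a compact set in the rescaled space-time. Since $\Sigma$ is smooth with multiplicity one, there is $\delta>0$ so that eventually $F_{X'}(t_0'-\delta)\le1+\epsilon_0$ for all $X'$ near this set. By \eqref{e:mono}, we have $F_{X'}\le1+2\epsilon_0$ at all smaller scales. Thus $f^+$ eventually vanishes near this set. By ($\star$), so do the terms of $f^0$ that start at times other than $s$. The rest of the forcing tends to zero in $C^5$, so (R2) shows that the convergence to $\Sigma$ is in $C^4$ on compact sets.

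In particular, $X$ eventually satisfies (A2), by the choice of $R$ in \eqref{e:R}. We conclude that, for $\gamma$ small, the cube containing a quiet point is active.

\vskip2mm\noindent
{\bf Step 3: The bad events.} Fix $\ell\ge1$. For a cube $c$ that is active at time $s$, let $\cN(c)$ be the set of cubes $c'$ active at time $s$ with $|x_{c'}-x_c|\le\ell$. Call a value of $(\omega_{c'})_{c'\in\cN(c)}$ \emph{bad for $c$} if some admissible continuation that uses this value has a quiet point $X$, treated at time $s$, with $x_0\in c$. Give the $\omega_{c'}$ independent uniform distributions.

{\bf Claim}: There is $C_B$, independent of $\ell$, so that for $\gamma$ sufficiently small, depending on $\ell$, the bad values have outer probability at most $C_B\,\e^{-\kappa\ell/2}$.

It is enough to prove this along a subsequence of any sequence of examples with $\gamma\to0$. We suppress the index of the sequence. Translate and dilate so that $X_c$ is the origin and $s=-1$; the dilation factor is between $2^{-1/2}$ and $1$. We may assume that $\Sigma_c\to\Sigma\in\cK$ and that the fields $V_b$ attached to $c$ do not change. Lemma \ref{l:fields} then applies to $\Sigma$ and these fields.

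Let $\mathcal Q$ be the set of points treated at time $s$, with $x_0\in c$, that are quiet in some continuation. We may assume that it is not empty. For $X\in\mathcal Q$, let $y_X$ be the projection of $x_0$ to the spine of $\Sigma$, so that $|y_X|\le\theta$. By Step 2 and Lemma \ref{l:modes}(2),
\begin{equation}\label{e:conv}
X-(y_X,0)\to0\qquad\text{and}\qquad M^X\to\Sigma\ \text{ in }C^4_{loc}\,.
\end{equation}
This is uniform over $\mathcal Q$ and over the continuations, since it holds along a subsequence of any sequence of choices. All of the terms $o(1)$ below are uniform in the same sense.

\vskip2mm\noindent
{\bf Step 4: A quiet point has small unstable modes.} Let $v_a$ be given by Lemma \ref{l:fields}. The field $\e^{-\tau L}v_a$ solves $(\partial_\tau+L)w=0$, has norm at most $C\e^{-\kappa_a\tau}$ for $\tau\ge-2$, and is a polynomial in $y$ of degree at most $K$. Cut it off to zero between $\tau=\ell$ and $\tau=\ell+1$. Using Lemma \ref{l:sa} on $\Sigma_0$, approximate its Hermite coefficients by compactly supported fields, and then cut off far out in $y$. This gives smooth compactly supported fields
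\begin{equation}\label{e:E}
E_a=\psi(y)\sum_{|\beta|\le K}h_\beta(y)\,E_{a,\beta}(z,\tau)\,,\qquad-2\le\tau\le\ell+1\,,
\end{equation}
with $|\psi|,|\nabla\psi|\le1$ and $\|E_{a,\beta}(\cdot,\tau)\|\le C$. They vanish at $\tau=\ell+1$ and satisfy
\begin{align}
\int_{-2}^{\ell+1}\|(\partial_\tau+L)E_a\|^2\,d\tau&\le C\,\e^{-2\kappa_a\ell}\,,\label{e:res}\\
\|L(E_a-\e^{-\tau L}v_a)\|&\le\theta\quad\text{for }\tau\le1\,.\label{e:approx}
\end{align}
Extend the $E_{a,\beta}$ to compactly supported vector fields on $\RR^{N-k}$. The $E_a$ are now fixed for the whole sequence.

Let $\chi(\tau)$ be a fixed smooth function that is zero near $-2$ and one for $\tau\ge-1$. For $X\in\mathcal Q$, define
\[
q_a(X)=\int\chi'(\tau)\int_{M^X}\langle\phi,E_a\rangle\,\Phi\,d\tau\,.
\]
This depends only on the flow before time $s$. Differentiate $\chi\int\langle\phi,E_a\rangle\Phi$ using \eqref{e:phi} and integrate in $\tau$. There are no boundary terms, so
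\begin{align*}
q_a(X)+&\int\chi\int_{M^X}\langle\tilde f,LE_a^\perp\rangle\,\Phi\,d\tau\\
&=-\int\chi\int_{M^X}\big\langle\phi,\ (\nabla_\tau^\perp+L)E_a^\perp-\langle\phi,\phi+\tilde f\rangle E_a^\perp\big\rangle\,\Phi\,d\tau\,.
\end{align*}
By \eqref{e:conv}, the field paired with $\phi$ on the right converges uniformly to $(\partial_\tau+L)E_a$ on $\Sigma$. By \eqref{e:quietdef} and \eqref{e:res}, the right side is at most $B\alpha\,(C\e^{-\kappa_a\ell}+o(1))$ in absolute value.

On the left side, $f^-$ contributes $o(\alpha)$. By Step 2, the only other forcing on the support of $E_a$ is the part of $f^0$ that starts at time $s$. Let $\tilde f^X_{c',b}$ be $f_{c',b}$ rescaled about $X$, and set
\[
m_{a;c',b}(X)=\int\int_\Sigma\langle\tilde f^X_{c',b},LE_a\rangle\,\Phi\,d\tau\,.
\]
These fields are supported where $|\tau|\le1$, and $\|LE_a\|\le C$ there. The Cauchy--Schwarz inequality and the decay of $\Phi$ give
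\begin{equation}\label{e:m}
|m_{a;c',b}|+|\nabla_Xm_{a;c',b}|\le C\,\e^{-|x_{c'}|^2/32}\,.
\end{equation}
Thus the cubes outside $\cN(c)$ contribute at most $C\alpha\,\e^{-\ell}$. We conclude that, far out in the sequence, if $X\in\mathcal Q$ is quiet for the value $\omega$, then
\begin{equation}\label{e:small}
\Big|\frac{q_a(X)}\alpha+\sum_{c'\in\cN(c)}\sum_bm_{a;c',b}(X)\,\omega_{c',b}\Big|\le C_B\,\e^{-\kappa_a\ell}\qquad\text{for all }a\,.
\end{equation}

Finally, consider the terms with $c'=c$. The function $\zeta$ has integral one and is supported in $(0,\theta)$, $|y_X|\le\theta$, and $\|L(\e^{-\tau L}v_a-v_a)\|\le C|\tau|$. Together with \eqref{e:approx}, this gives
\[
m_{a;c,b}(X)=\langle V_b^\perp,Lv_a\rangle+O(\theta)+o(1)\,,
\]
where the constant in $O(\theta)$ does not depend on $\theta$. We fix $\theta$ so that
\begin{equation}\label{e:det}
|\det\,(m_{a;c,b}(X))_{a,b}|\ge\frac1{2K}\,.
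\end{equation}

\vskip2mm\noindent
{\bf Step 5: Counting the quiet points.} The point of this step is that the field
\[
Y_X=2(t_0-t)Z_X=2(t_0-t)\bH+(x-x_0)^\perp
\]
is affine in $X$. Undoing the rescaling,
\[
q_a(X)=\iint\big\langle Y_X,\,G_a((x,t)-X)\big\rangle\,,\qquad G_a=\frac{\chi'(\tau)\,\Phi_{(0,0)}}{2(-t)^{3/2}}\,E_a\Big(\frac x{\sqrt{-t}},\tau\Big),
\]
where $\tau=-\log(-t)$. Fix a ball so large that all of these integrands are supported in it. Let $\cH$ be the $L^2$ space of vector fields on the part of the flow in this ball with $-8\le t\le-2$, with the weight
\[
\Psi=\exp\Big(-\frac{|z|^2}{4|t|}-\frac{|y|^2}{3|t|}\Big)\,.
\]
By \eqref{e:conv}, eventually $\Psi\le C\,\Phi_X$ on this set for all $X\in\mathcal Q$. Therefore
\begin{equation}\label{e:Y}
\|Y_X\|_\cH\le CB\alpha\,.
\end{equation}
On the other hand, \eqref{e:conv} and the form of $E_a$ in \eqref{e:E} give, for $X,X'\in\mathcal Q$,
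\begin{align*}
\|\Psi^{-1}G_a(\cdot-X)\|_\cH&\le C\,,\\
\|\Psi^{-1}(G_a(\cdot-X)-G_a(\cdot-X'))\|_\cH&\le C\,|y_X-y_{X'}|+o(1)\,.
\end{align*}
Indeed, in the limit these are integrals over $\sqrt{-t}\,\Sigma$. The integrals in $z$ are bounded by $\|E_{a,\beta}\|^2$. The integrals in $y$ are of polynomials of bounded degree against $\e^{-|y|^2/(6|t|)+C|y|}$. In particular, $C$ does not depend on $\ell$ or on the ball. It follows that
\begin{equation}\label{e:lip}
\frac{|q_a(X)-q_a(X')|}\alpha\le C\,\frac{\|Y_X-Y_{X'}\|_\cH}\alpha+CB\,|y_X-y_{X'}|+o(1)\,.
\end{equation}

The affine map $X\mapsto(Y_X/\alpha,y_X)\in\cH\times\RR^k$ takes $\mathcal Q$ into a ball of radius $CB$ in an affine subspace of dimension at most $N+1$. We can thus divide $\mathcal Q$ into at most $C_B\,\e^{(N+1)\ell/2}$ groups whose images have diameter at most $\e^{-\ell/2}$. Choose one point from each group. Since $\kappa_a\le\frac12$, \eqref{e:conv}, \eqref{e:m} and \eqref{e:lip} show that if \eqref{e:small} holds at some point of a group, then it holds at the chosen point with a larger $C_B$.

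Fix a chosen point and fix the $\omega_{c'}$ with $c'\ne c$. By \eqref{e:det}, the set of $\omega_c$ satisfying \eqref{e:small} has probability at most $C_B\,\e^{-\ell\sum_a\kappa_a}$. By \eqref{e:kappa}, $\sum_a\kappa_a=\frac{N+1}2+\frac\kappa2$. Summing over the groups proves the Claim.

\vskip2mm\noindent
{\bf Step 6: The local lemma.} The Lov\'asz local lemma, \cite{EL}, \cite{AS}, says the following. If each of finitely many events has probability at most $p$ and is independent of the collection of all but $D$ of the others, and if $\e\,p\,(D+1)\le1$, then with positive probability none of them occurs.

Enlarge each set of bad values to a measurable set, in the same variables, with the same outer probability. The event for $c$ shares variables with at most $C\ell^N$ other events. Choose $\ell$ so that $\e\,C_B\,\e^{-\kappa\ell/2}(C\ell^N+1)\le1$, and then take $\gamma$ small enough for the Claim and Step 2. The local lemma gives a choice of the $\omega_c$ that is bad for no active cube. By Step 2, inactive cubes have no quiet points.
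\end{proof}

\section{The proofs of the theorems}

We will exhaust the unstable regular shrinkers by compact sets and use a finite block of stages for each. Let $\cS$ consist of zero and the smooth, properly embedded, multiplicity one, stable shrinkers. It contains the planes. Let $\cK_j$ be the set of shrinkers $\Sigma$ that satisfy \emph{neither} of the following:
\begin{itemize}
\item[(S$_j$)] $d(\Sigma,\cS)<1/j$.
\item[(C$_j$)] There are $x$ and $\rho$ with $\rho\,(1+|x|)<1/j$ so that $\rho^{-1}(\Sigma-x)$ is at distance less than $1/j$ from a non-flat minimal cone.
\end{itemize}
Both conditions are open, so $\cK_j$ is compact. By Lemma \ref{l:regular}, its elements are regular, and they have index at least $N+2$. If $\cK_j$ is empty, its stages below have no active cubes and the distance to it is infinite.

\begin{proof}[Proof]
(of Theorem \ref{t:main}). We may assume that $\epsilon^2\le\epsilon_0$.

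\vskip2mm\noindent
{\bf Step 1: The parameters.} Let $C_j$ bound the constant in Lemma \ref{l:cost} and the constant in $\|f^0\|_{C^5}\le C\alpha$ for $\cK_j$. Choose $B_j$ so that
\begin{equation}\label{e:B}
24\,\Lambda\,(1+2\Lambda)\,C_j^3\,B_j^{-2}\le2^{-j-1}\epsilon^2\,.
\end{equation}
Take $\gamma_j$ small, with $1/(3\gamma_j)$ an integer, and take $\eta_j$ and $\alpha_0$ from Proposition \ref{p:key}.

The shrinkers with $d(\Sigma,\cK_j)\ge\eta_j/2$ that fail (S$_j$) form a compact set on which (C$_j$) holds. Hence a finite list of pairs $(x,\rho)$ suffices to verify (C$_j$) on this set. Choose $\delta_j\le\min\{\eta_j/2,1/j\}$ so that, for each pair in the list,
\[
d(\mu,\mu')\le\delta_j\quad\text{implies}\quad d\big(\rho^{-1}(\mu-x),\rho^{-1}(\mu'-x)\big)\le1/j\,.
\]
Choose $\alpha_j\le\alpha_0$ so that $B_j^2\alpha_j^2\le1$ is at most the $\delta'$ given by Lemma \ref{l:quiet} for $\gamma_j$ and $\delta_j$. Finally, choose an integer $I_j$ with
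\begin{equation}\label{e:I}
2\Lambda<I_j\,B_j^2\,\alpha_j^2\le3\Lambda\,.
\end{equation}

The $j$-th block consists of $I_j$ \emph{pairs} of stages with these parameters. The first stage of a pair has some scale $r$ and offset $0$. The second has scale $r'=\sqrt{3\gamma_j}\,r$ and offset $\frac12$. Away from the initial time, the times $t_0$ that they fail to treat are, respectively,
\[
r^2\big(\ZZ+(0,\gamma_j)\big)\subset r'^2\big(\ZZ+(0,\tfrac13)\big)\qquad\text{and}\qquad r'^2\big(\ZZ+\tfrac12+(0,\gamma_j)\big)\,.
\]
These sets are disjoint. Thus every $t_0\ge4r^2$ is treated by one of the two stages.

List all of the pairs in order, and choose their scales $r$ successively, each so small that:
\begin{enumerate}
\item[(a)] The intervals $[\gamma_jr'^2,\gamma_j^{-1}r^2]$ of different pairs are disjoint and tend to zero.
\item[(b)] The bound $C_j\alpha_j/r$ for the forcing of a stage at least doubles from each stage to the next.
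\item[(c)] After scaling any one stage to scale one, the sum $f^-$ of the earlier stages and the sum $f^+$ of the later stages satisfy the last two conditions in the definition of admissible.
\item[(d)] $Rr\le\epsilon$, where $R$ is the constant for $\cK_j$, and $r\,|x|\le1/j$ for each $x$ in the $j$-th list.
\end{enumerate}
In (c), the condition on $f^+$ comes from \eqref{e:high}, with $X'=X_c$. For the two stages of one pair, (b) and (c) hold because $\gamma_j$ is small: the ratio of their scales is $\sqrt{3\gamma_j}$, and $C\sqrt{\gamma_j}\le\frac12\gamma_j^{1/4}$.

\vskip2mm\noindent
{\bf Step 2: The flow.} Start at $M$ and solve \eqref{e:flow}, where $f$ is the sum of the forcings of all of the stages. By (A2), a stage of scale $r$ has no active cube until $|\bH|$ reaches $1/(Rr)$. Thus, on any compact time interval where the flow is smooth, only finitely many cubes of all the stages are ever active. The flow is therefore defined by a recursion in time, once we say how the $\omega_c$ are chosen. It exists on a maximal interval $[0,T)$, and $f$ is smooth on $\RR^N\times[0,T)$. By (d), $f$ vanishes until $|\bH|$ reaches $1/\epsilon$.

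We show next that $\|f\|\le\epsilon$ for any choice of the $\omega_c$. The norm of the restriction of $f$ to $[0,t]$ is continuous in $t$. As long as it is at most one, \eqref{e:budget} holds. By (b), $|f|$ is at most twice the bound for the finest stage that is non-zero at the given point. Lemma \ref{l:cost}, which is scale-invariant, then gives
\begin{equation}\label{e:total}
\|f\|^2\le\sum_j2I_j\cdot4\,C_j^2\alpha_j^2\cdot C_j(1+2\Lambda)\le\frac{\epsilon^2}2\,,
\end{equation}
where we used \eqref{e:I} and \eqref{e:B}. By continuity, this holds on all of $[0,T)$. Any finite number of stages have bounded forcing, and the rest contribute only a tail of the series in \eqref{e:total}. Hence $\|f\|_\rho\to0$ as $\rho\to0$.

It follows that the flow is admissible for every stage. We choose the $\omega_c$ by Proposition \ref{p:key}, so that no stage has a quiet point.

Applying \eqref{e:mono} with $X$ just after a point of $M_t$ gives
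\[
1\le(4\pi t)^{-n/2}\operatorname{Vol}(M)+\tfrac12\,\epsilon^2\,,
\]
so $T<\infty$. If the curvature were bounded on $[0,T)$, then only finitely many cubes would be active and the flow would extend. Thus $M_t$ is an $\epsilon$-perturbed flow.

\vskip2mm\noindent
{\bf Step 3: Tangent flows.} Let $X=(x_0,T)$ be a singular point, that is, one near which the curvature is unbounded. By \eqref{e:budget} and Lemma \ref{l:quiet}, every limit of $M^X_t$ as $t\to T$ is a shrinker, and the convergence is locally uniform in $\tau$. These limits are the tangent flows.

No tangent flow is zero or a multiplicity one plane. Otherwise, $F_{X'}\le1+\epsilon_0$ at one fixed scale for all $X'$ near $X$, and thus $F_{X'}\le1+2\epsilon_0$ at all smaller scales. By \eqref{e:high}, only finitely many stages would then be non-zero near $X$, and (R2) would bound the curvature there.

\vskip2mm\noindent
{\bf Step 4: The dichotomy.} Let $j$ be large. By (a), \eqref{e:budget} and \eqref{e:I}, there is a pair in the $j$-th block such that the energy of $X$ on its interval is at most $B_j^2\alpha_j^2$. One stage of this pair treats $X$. Call its scale $r_j$ and the time of treatment $s_j$, and set $\sigma_j=T-s_j\in[r_j^2,2r_j^2]$. Since $X$ is not quiet, we have $d(M^X_{s_j},\cK_j)>\eta_j$. Lemma \ref{l:quiet} gives a shrinker $\Sigma_j$ with
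\begin{equation}\label{e:close}
d(M^X_t,\Sigma_j)\le\delta_j\qquad\text{for }T-t\in[\gamma_jr_j^2,\gamma_j^{-1}r_j^2]\,.
\end{equation}
Hence $d(\Sigma_j,\cK_j)\ge\eta_j/2$. Therefore $\Sigma_j$ satisfies either (S$_j$), or (C$_j$) with a pair $(x_j,\rho_j)$ from the list.

Suppose that the second happens for infinitely many $j$. Fix $u\in\RR$ and set $t=s_j+\rho_j^2\sigma_ju$. Then
\begin{equation}\label{e:static}
\frac{M_t-(x_0+\sqrt{\sigma_j}\,x_j)}{\rho_j\sqrt{\sigma_j}}=\sqrt{1-\rho_j^2u}\ \frac{M^X_t-x_j}{\rho_j}+O\big(\rho_j\,|x_j|\,|u|\big)\,,
\end{equation}
where the last term is a translation. By \eqref{e:close} and the choice of $\delta_j$, a subsequence converges to a minimal cone that does not depend on $u$. It is non-flat by (R1), and the centers converge to $X$ by (d). This is alternative (2).

Suppose now that (2) fails. Then (S$_j$) holds for all large $j$, so some tangent flow $\Sigma$ is a limit of elements of $\cS$. If a non-flat cone were a blow up of a tangent flow, then \eqref{e:static} and a diagonal argument would show that it occurs at $X$. Thus, by Lemma \ref{l:regular} and Step 3, every tangent flow is regular and non-flat. By Allard's theorem, the elements of $\cS$ converge to $\Sigma$ smoothly on compact sets. The index is lower semicontinuous under this convergence, so $\Sigma$ is stable. This is alternative (1).
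\end{proof}

\begin{proof}[Proof]
(of Theorem \ref{t:hyper}). Take the flow given by Theorem \ref{t:main}, and suppose that no non-flat cone occurs at $X$. We have just seen that all tangent flows at $X$ are regular and non-flat, and that one of them, $\Sigma$, is stable. It is connected, since two shrinking hypersurfaces always intersect.

If the scalar mean curvature $H$ of $\Sigma$ changed sign, then $L$ would have spectrum in $(1,\infty)$, by theorem 9.36 in \cite{CM1}. Together with Lemma \ref{l:modes}(1), this would give index at least $N+2$. Thus $H$ does not change sign, and theorem 0.17 in \cite{CM1} shows that $\Sigma$ is $\SS^k\times\RR^{n-k}$ with $k\ge1$.

Colding, Ilmanen and Minicozzi, \cite{CIM}, proved that a shrinker with bounded entropy is a cylinder if, on a sufficiently large ball, it is smooth and embedded with $H\ge0$ and a given bound on $|A|$. With Allard's theorem, this shows that the non-flat cylinders form an open and closed set of shrinkers. The set of tangent flows at $X$ is connected, since it is the limit set of the continuous path $M^X_t$ in a compact space. Hence all of them are cylinders.
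\end{proof}

\begin{proof}[Proof]
(of Corollary \ref{c:low}). A cone that occurs in the flow has density at most $\lambda(M)+\frac12\epsilon^2$, by \eqref{e:mono}. For $\epsilon$ small, this excludes (2) in Theorem \ref{t:hyper}. An $\epsilon$-perturbed flow is also $\epsilon'$-perturbed for every $\epsilon'>\epsilon$.
\end{proof}

\begin{thebibliography}{CCMS2}

\bibitem[Al]{Al} W.~K. Allard, \emph{On the first variation of a varifold}, Ann. of Math. 95 (1972), 417--491.

\bibitem[AS]{AS} N. Alon and J. Spencer, \emph{The probabilistic method}, Wiley, chapter 5.

\bibitem[BK]{BK} R. Bamler and B. Kleiner, \emph{On the multiplicity one conjecture for mean curvature flows of surfaces}, arXiv:2312.02106.

\bibitem[B]{B} K. Brakke, \emph{The motion of a surface by its mean curvature}, Princeton University Press, 1978.

\bibitem[CCMS1]{CCMS1} O. Chodosh, K. Choi, C. Mantoulidis and F. Schulze, \emph{Mean curvature flow with generic initial data}, Invent. Math. 237 (2024), 121--220.

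\bibitem[CCMS2]{CCMS2} O. Chodosh, K. Choi, C. Mantoulidis and F. Schulze, \emph{Revisiting generic mean curvature flow in $\RR^3$}, arXiv:2409.01463.

\bibitem[CCS]{CCS} O. Chodosh, K. Choi and F. Schulze, \emph{Mean curvature flow with generic initial data II}, arXiv:2302.08409.

\bibitem[CMS]{CMS} O. Chodosh, C. Mantoulidis and F. Schulze, \emph{Mean curvature flow with generic low-entropy initial data II}, arXiv:2309.03856.

\bibitem[CIM]{CIM} T.~H. Colding, T. Ilmanen and W.~P. Minicozzi II, \emph{Rigidity of generic singularities of mean curvature flow}, Publ. Math. IH\'ES 121 (2015), 363--382.

\bibitem[CM1]{CM1} T.~H. Colding and W.~P. Minicozzi II, \emph{Generic mean curvature flow I; generic singularities}, Ann. of Math. 175 (2012), 755--833.

\bibitem[CM2]{CM2} T.~H. Colding and W.~P. Minicozzi II, \emph{Complexity of parabolic systems}, Publ. Math. IH\'ES 132 (2020), 83--135.

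\bibitem[DHS]{DHS} J.~M. Daniels-Holgate, O. Hershkovits and G. Sz\'ekelyhidi, \emph{Generic mean curvature flow has finitely many singularities}, arXiv:2610.12763.

\bibitem[D]{D} S.~K. Donaldson, \emph{Symplectic submanifolds and almost-complex geometry}, J. Differential Geom. 44 (1996), 666--705.

\bibitem[EL]{EL} P. Erd\H{o}s and L. Lov\'asz, \emph{Problems and results on 3-chromatic hypergraphs and some related questions}, Infinite and finite sets II, North-Holland, 1975, 609--627.

\bibitem[H]{H} G. Huisken, \emph{Asymptotic behavior for singularities of the mean curvature flow}, J. Differential Geom. 31 (1990), 285--299.

\bibitem[O]{O} OpenAI, \emph{The Solomon--Yau least-volume theorem}, preprint, 2026.

\bibitem[SX]{SX} A. Sun and J. Xue, \emph{Mean curvature flows with cylindrical singularities II: stability and genericity}, arXiv:2609.19390.

\bibitem[Sz]{Sz} G. Sz\'ekelyhidi, \emph{Nondegenerate neck pinches along the mean curvature flow}, arXiv:2603.11022.

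\bibitem[W]{W} B. White, \emph{A local regularity theorem for mean curvature flow}, Ann. of Math. 161 (2005), 1487--1519.

\bibitem[Wh]{Wh} H. Whitney, \emph{A function not constant on a connected set of critical points}, Duke Math. J. 1 (1935), 514--517.

\end{thebibliography}

\end{document}
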